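\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\Rhat{\widehat{\mathbb{R}^n}}
\newcommand\hh{\mathfrak{h}}
\newcommand\sss{\mathfrak{s}}
\newcommand\nn{\mathfrak{n}}
\DeclareMathOperator{\stab}{stab}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Abelian admissible groups via the matrix logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A matrix group is admissible if it can serve as the dilation group of an
isometric continuous wavelet transform. Bruna, Cuf\'i, F\"uhr and Mir\'o
characterized the admissible connected abelian groups with real spectrum by a
determinant condition and a rank condition. We give a short proof of their
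theorem. Its geometric part is a single estimate, obtained by summing the
logarithm series on the linear span of an orbit. It requires no normal form,
no induction and no fundamental domain.

We also give a self-contained proof of their extension of the theorem to
solvable actions of exponential type.
\end{abstract}

\maketitle

\section{Introduction} \label{sect:intro}

We begin with the setting. Let $H < {\rm GL}(n,\RR)$ be a closed subgroup with
left Haar measure $dh$. The semidirect product $G = \RR^n \rtimes H$ has left
Haar measure $|\det h|^{-1}dx\,dh$, and every $\psi \in {\rm L}^2(\RR^n)$
defines a \emph{continuous wavelet transform}
\[
 V_\psi f(x,h) = |\det h|^{-1/2} \int_{\RR^n} f(y)\,
 \overline{\psi\left(h^{-1}(y-x)\right)}\,dy~, \qquad (x,h) \in G~.
\]
One calls $H$ \emph{admissible} if $\psi$ can be chosen so that $V_\psi$ is an
isometry from ${\rm L}^2(\RR^n)$ into ${\rm L}^2(G)$.

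This property is governed by the action of $H$ on frequency space. Laugesen,
Weaver, Weiss and Wilson \cite{LWWW} gave a necessary condition and a slightly
stronger sufficient one. F\"uhr \cite{Fu} obtained an exact criterion, which
involves a measurable fundamental domain. One-parameter groups are studied by
elementary methods in \cite{LSST,FLW}, and regularity of connected abelian
actions in \cite{ACO}. The main theorem of Bruna, Cuf\'i, F\"uhr and Mir\'o
\cite[Theorem 23]{BCFM} reduces admissibility to linear algebra when $H$ is
connected and abelian with real spectrum: such a group is admissible exactly
when $|\det|$ is nonconstant on $H$ and some dual orbit has dimension $\dim H$.
This theorem is the starting point of \cite{CFT}.

We know of two earlier proofs, both in \cite{BCFM}. The first brings $H$ into
block triangular form, handles one block with the Chevalley--Rosenlicht theorem
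and a theorem of Effros \cite{Ef}, and assembles a fundamental domain by
induction over the blocks. The second combines Effros' theorem with the orbit
theory of exponential groups \cite[Chapter I]{Be}, and it applies to solvable
actions of exponential type as well. Both end with an appeal to the criterion
in \cite{Fu}.

Our aim is a proof that needs none of these tools. The idea is the following.
If $e^X \in H$ nearly fixes a frequency $\omega$, then by commutativity it is
close to the identity on the entire span of the orbit of $\omega$. Since $X$ has
real spectrum, the logarithm series recovers $X$ on that span. Hence $\omega X$
is bounded, and the rank condition bounds $X$. This is precisely the sufficient
condition of \cite{LWWW}. The fact that an abelian matrix algebra is controlled
on the span of an orbit by its values at one vector is classical. Ayadi and
Salhi \cite[Sections 4 and 5]{AS} use it, together with a normal form and the
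exponential map, to describe orbit closures locally; theirs is the closest
earlier argument known to us. What we add is the estimate in Lemma
\ref{lem:log}, and the observation that it replaces all of the orbit theory in
the proof of the theorem.

The paper is organized as follows. Section \ref{sect:adm} recalls the conditions
of \cite{LWWW}, with a full proof. Section \ref{sect:abelian} contains the
estimate and the main result, Theorem \ref{thm:main}. Section \ref{sect:exp},
which is not needed for that theorem, proves the generalization
\cite[Theorem 30 and Corollary 31]{BCFM} directly from Lie's theorem. The method
there is the classical induction over invariant subspaces, arranged around the
construction of one continuous section.

\section{Conditions for admissibility} \label{sect:adm}

The elements of $\Rhat$ are row vectors, with Euclidean norm $|\cdot|$, and
$\|\cdot\|$ is the associated operator norm. The \emph{dual action} of $H$ is
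$\omega \mapsto \omega h$. We write $\stab_H(\omega)$ for the stabilizer of
$\omega$. For $\varepsilon>0$, the \emph{$\varepsilon$-stabilizer} of $\omega$
is the closed set
\[
 \stab_H^\varepsilon(\omega) = \{ h \in H : |\omega h - \omega| \le \varepsilon \}~.
\]
The modular function $\Delta_H$ satisfies, for Borel functions $F \ge 0$ and
$a \in H$,
\begin{equation} \label{eqn:haar}
 \Delta_H(a) \int_H F(ha)\,dh = \int_H F(h)\,dh
 = \int_H F(h^{-1})\,\Delta_H(h)^{-1}\,dh~.
\end{equation}
For a Borel function $\varphi \ge 0$ on $\Rhat$, let
\[
 \varphi^\sharp(\omega) = \int_H \varphi(\omega h)\,dh \in [0,\infty]~.
\]
This is an $H$-invariant Borel function. Plancherel's theorem in the variable
$x$ gives
$\|V_\psi f\|_2^2 = \int |\widehat f|^2\,(|\widehat\psi|^2)^\sharp$.
Setting $\varphi = |\widehat\psi|^2$, we see that $H$ is admissible iff some
Borel function $\varphi \ge 0$ satisfies the \emph{Calder\'on condition}
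\begin{equation} \label{eqn:calderon}
 0 < \int \varphi < \infty~, \qquad \varphi^\sharp = 1 \mbox{ almost everywhere.}
\end{equation}

The following lemma, and the method of normalizing and rescaling in its proof,
are due to Laugesen, Weaver, Weiss and Wilson \cite{LWWW}.

\begin{lemma} \label{lem:adm}
Let $H < {\rm GL}(n,\RR)$ be closed.
\begin{enumerate}
\item[(a)] If $H$ is admissible, then $|\det| \not\equiv \Delta_H$ on $H$, and
$\stab_H(\omega)$ is compact for almost every $\omega$.
\item[(b)] Suppose that $|\det| \not\equiv \Delta_H$ on $H$, and that for almost
every $\omega$ there is an $\varepsilon>0$ such that
$\stab_H^\varepsilon(\omega)$ is compact. Then $H$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $\varphi$ satisfy \eqref{eqn:calderon}. If
$|\det| \equiv \Delta_H$, the substitution $\eta = \omega h$ and
\eqref{eqn:haar} give, for every Borel function $g \ge 0$,
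\[
 \int g\,\varphi^\sharp
 = \int_H \int g(\eta h^{-1})\,\Delta_H(h)^{-1}\varphi(\eta)\,d\eta\,dh
 = \int g^\sharp \varphi~.
\]
The function $g(\omega) = \varphi(2\omega)$ also has $g^\sharp=1$ almost
everywhere. Thus $2^{-n}\int\varphi = \int\varphi$, a contradiction. Next, if
$\varphi^\sharp(\omega)=1$, then $\varphi(\omega h)\,dh$ is a probability
measure on $H$, invariant under left translation by $\stab_H(\omega)$. Choose a
compact set $K$ of mass greater than $1/2$. Then $sK$ meets $K$ for every
$s \in \stab_H(\omega)$, so the stabilizer is a closed subset of $KK^{-1}$.

For (b), list the open balls with rational center and radius as
$B_1,B_2,\ldots$, repeating each one infinitely often. Let $\chi_j$ be the
indicator function of $B_j$. If $\stab_H^\varepsilon(\omega)$ is compact and
$B_j \ni \omega$ has diameter at most $\varepsilon$, then
$\{h \in H: \omega h \in B_j\}$ is nonempty, open and relatively compact, whence
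$0 < \chi_j^\sharp(\omega) < \infty$. So almost every $\omega$ belongs to one of
the disjoint $H$-invariant Borel sets
\[
 E_j = \{ \omega : j \mbox{ is the first index with }
 1/j \le \chi_j^\sharp(\omega) < \infty \}~.
\]
The homomorphism $\Delta_H/|\det| : H \to (0,\infty)$ is nontrivial, so there
are $a_j \in H$ with $j\,|B_j|\,\Delta_H(a_j)/|\det a_j| \le 2^{-j}$, where
$|B_j|$ is the volume of $B_j$. Define
\[
 \varphi(\omega) = \Delta_H(a_j)\,\frac{\chi_j(\omega a_j)}{\chi_j^\sharp(\omega)}
 \qquad \mbox{for } \omega \in E_j~,
\]
and $\varphi = 0$ outside $\bigcup_j E_j$. Then $\varphi^\sharp = 1$ on $E_j$ by
\eqref{eqn:haar}, and $\int_{E_j} \varphi \le 2^{-j}$ by the choice of $a_j$.
Hence \eqref{eqn:calderon} holds.
\end{proof}

\section{Admissibility for connected abelian groups with real spectrum}
\label{sect:abelian}

A set of matrices is said to have \emph{real spectrum} if all eigenvalues of all
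its members are real. The next lemma contains everything we need to know about
the orbits.

\begin{lemma} \label{lem:log}
Let $\hh \subset gl(n,\RR)$ be a set of commuting matrices with real spectrum,
and let $\omega \in \Rhat$. There exists $\varepsilon>0$ such that, for all
$X \in \hh$,
\[
 |\omega e^X - \omega| \le \varepsilon \quad \Longrightarrow \quad
 |\omega X| \le |\omega|~.
\]
\end{lemma}

\begin{proof}
Let $\mathcal{A}$ be the commutative algebra generated by $\hh$ and the identity
matrix $\mathbf{1}$. The subspace $W = \omega\mathcal{A}$ contains $\omega$ and
is invariant under $\mathcal{A}$. Pick an orthonormal basis
$\omega A_1,\ldots,\omega A_r$ of $W$, with $A_j \in \mathcal{A}$, and pick
$\varepsilon>0$ with $\varepsilon \sum_j \|A_j\| \le 1/2$.

Suppose that $|\omega e^X - \omega| \le \varepsilon$, and let $T$ be the
restriction of $e^X - \mathbf{1}$ to $W$. By commutativity,
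\begin{equation} \label{eqn:commute}
 (\omega A_j)\,T = (\omega e^X - \omega) A_j~,
\end{equation}
and therefore $\|T\| \le \varepsilon \sum_j \|A_j\| \le 1/2$. The eigenvalues of
$X|_W$ are real, so they lie in the open set
$\{ z \in \CC : |{\rm Im}\, z| < \pi,\ |e^z-1|<1 \}$. On this set the series
$\sum_{m \ge 1} (-1)^{m+1}(e^z-1)^m/m$ converges locally uniformly to $z$. We
may thus substitute $X|_W$ for $z$, and obtain
\begin{equation} \label{eqn:log}
 X|_W = \sum_{m=1}^\infty \frac{(-1)^{m+1}}{m}\,T^m~.
\end{equation}
It follows that $\|X|_W\| \le \sum_{m \ge 1} 2^{-m} = 1$, and in particular
$|\omega X| \le |\omega|$.
\end{proof}

We can now prove \cite[Theorem 23]{BCFM}. We state it without the assumption of
simple connectedness, as in the last sentence of \cite[Corollary 31]{BCFM}.

\begin{thm} \label{thm:main}
Let $H < {\rm GL}(n,\RR)$ be closed, connected and abelian, with real spectrum.
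Let $\hh$ be its Lie algebra and $k = \dim \hh$. Then $H$ is admissible if and
only if both of the following hold:
\begin{enumerate}
\item[(i)] $|\det h| \neq 1$ for some $h \in H$;
\item[(ii)] the map $\hh \ni X \mapsto \omega X$ has rank $k$ for some
$\omega \in \Rhat$ (equivalently, for almost every $\omega$).
\end{enumerate}
\end{thm}

\begin{proof}
The two forms of (ii) agree because the $k \times k$ minors of the map are
polynomials in $\omega$. Since $H$ is connected and abelian, $H = \exp(\hh)$ and
$\Delta_H \equiv 1$. If $\lambda$ is an eigenvalue of $X \in \hh$, then
$e^{t\lambda}$ is real for all $t \in \RR$. Hence $\hh$ has real spectrum.

Assume (i) and (ii). For almost every $\omega$ the map $X \mapsto \omega X$ is
injective, so that $\{ X \in \hh : |\omega X| \le |\omega| \}$ is compact. By
Lemma \ref{lem:log}, the exponential image of this set contains
$\stab_H^\varepsilon(\omega)$ for some $\varepsilon>0$. Lemma \ref{lem:adm}(b)
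now shows that $H$ is admissible.

Conversely, let $H$ be admissible. Lemma \ref{lem:adm}(a) provides (i), as well
as a point $\omega$ with compact stabilizer. Let $X \in \hh$ satisfy
$\omega X = 0$. The matrices $e^{tX}$, $t \in \RR$, fix $\omega$ and hence form
a bounded set. The eigenvalues of $X$, being real, must vanish. Thus $e^{tX}$ is
a bounded polynomial in $t$, which forces $X=0$. This proves (ii).
\end{proof}

\begin{rem}
The two hypotheses of Lemma \ref{lem:log} have separate roles. Commutativity
gives \eqref{eqn:commute}, and the real spectrum makes $X|_W$ the principal
logarithm in \eqref{eqn:log}. For general spectra, $e^X$ can be the identity on
$W$ while $X|_W$ is large. This is what happens in the counterexample
\cite[Example 33]{BCFM}.
\end{rem}

\section{The solvable case: Actions of exponential type} \label{sect:exp}

Let $H$ be a connected solvable Lie group with Lie algebra $\hh$. By a
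\emph{module} we mean a finite-dimensional real vector space $V$ with a
continuous linear right action of $H$. The derived action satisfies
$v[X,Y] = (vX)Y-(vY)X$. By Lie's theorem, it is triangular in a suitable basis
of the complexification of $V$. The diagonal entries are $\RR$-linear maps
$\hh \to \CC$ vanishing on $[\hh,\hh]$, called the \emph{roots} of $V$.

\begin{defn}[see \cite{Be}]
A module has \emph{exponential type} if each of its roots can be written as
$(1+i\alpha)\tau$, with $\alpha \in \RR$ and $\tau : \hh \to \RR$ linear.
\end{defn}

This property passes to quotients and finite direct sums. For a matrix group,
the actions on rows and on columns have the same roots.

The next proposition takes the place of Lemma \ref{lem:log}. Its content, and
the reduction to affine actions on a line or plane, belong to the classical
theory of exponential groups; compare \cite[Section I.3]{Be}. Orbits carry the
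topology induced by $V$.

\begin{prop} \label{prop:section}
Let $V$ be a module of exponential type, and let $v \in V$.
\begin{enumerate}
\item[(a)] The orbit $vH$ is homeomorphic to $\RR^d$ for some $d \ge 0$. It has
a \emph{continuous section}, that is, a continuous map $\sigma : vH \to H$ with
$v\sigma(w) = w$ for all $w \in vH$.
\item[(b)] The group $\stab_H(v)$ is connected.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) implies (b), since $h \mapsto h\,\sigma(vh)^{-1}$ maps $H$ continuously
onto $\stab_H(v)$. We prove (a) by induction on $\dim V$, the case $V=0$ being
trivial.

Take a common eigenvector $u_0$ of $\hh$ in the complexification of $V$, with
root $(1+i\alpha)\tau$. If the root is real-valued, we may assume that
$\alpha=0$ and $u_0 \in V$, and we identify $U = \RR u_0$ with $\RR$. Otherwise
$\alpha \neq 0$, and we identify $U = \{{\rm Re}(zu_0) : z \in \CC\}$ with $\CC$
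by means of the coordinate $z$. In either case $X \in \hh$ acts on $U$ as
multiplication by $(1+i\alpha)\tau(X)$, and the only real subspaces of $U$
stable under multiplication by $1+i\alpha$ are $0$ and $U$.

Write $\overline{w}$ for the class of $w$ in $V/U$. By induction,
$\overline{v}H$ is homeomorphic to a Euclidean space and has a continuous
section $\sigma_1$, and $S = \stab_H(\overline{v})$ is connected. The map
\[
 vH \to vS \times \overline{v}H~, \qquad
 w \mapsto \left( w\,\sigma_1(\overline{w})^{-1},\ \overline{w} \right)~,
\]
is a homeomorphism with inverse $(y,q) \mapsto y\,\sigma_1(q)$. Moreover, a
continuous section $\sigma_2 : vS \to S$ yields the continuous section
$\sigma(w) = \sigma_2\left(w\,\sigma_1(\overline{w})^{-1}\right)
\sigma_1(\overline{w})$ of $vH$. It therefore suffices to prove (a) for the
$S$-orbit $vS \subset v+U$.

Let $\sss$ be the Lie algebra of $S$, so that $v\sss \subset U$. Put
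$\nn = \sss \cap \ker\tau$ and $N = v\nn \subset U$. Each $X \in \nn$
annihilates $U$, so $\exp X$ acts on $v+U$ as translation by $vX$.

First suppose that $\nn = \sss$ or $N = U$. Then $vS = v+N$; in the former case
this is because $\exp(\sss)$ generates $S$. A continuous section is
$v+u \mapsto \exp(L(u))$, where $L : N \to \nn$ is a linear right inverse of
$X \mapsto vX$.

In the remaining case $N \neq U$, and $\sss = \RR Y \oplus \nn$ for some $Y$
with $\tau(Y)=1$. For $X \in \nn$ we have $[X,Y] \in \nn$ and
$v[X,Y] = (1+i\alpha)\,vX$. Thus $N$ is stable under $1+i\alpha$, and so $N=0$.
Consequently $\nn$ annihilates the $S$-invariant space $\RR v+U$, and
$vS = v\exp(\RR Y)$. The point $c = (1+i\alpha)^{-1}\,vY \in U$ satisfies
$(v-c)Y=0$, whence
\[
 v\exp(tY) = v-c+e^{(1+i\alpha)t}c~.
\]
If $c=0$, the orbit is a point. Otherwise $t$ is recovered continuously from
$w = v\exp(tY)$ as $t(w) = \log|(w-v+c)/c|$. Then $vS$ is homeomorphic to $\RR$,
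with section $w \mapsto \exp(t(w)Y)$.
\end{proof}

The following is \cite[Theorem 30]{BCFM}. There $\hh$ is assumed to be an
exponential Lie algebra. Such algebras are solvable, and solvability is all that
we use. In part (c), the standard device of selecting lexicographic minima
replaces the appeal to \cite{Ef}.

\begin{thm} \label{thm:exp}
Let $H < {\rm GL}(n,\RR)$ be closed, connected and solvable, and suppose that
its action on $\RR^n$ has exponential type.
\begin{enumerate}
\item[(a)] $H$ is simply connected.
\item[(b)] All stabilizers of points of $\RR^n$ or $\Rhat$ are connected. In
particular, the discrete ones are trivial.
\item[(c)] Some Borel set $C \subset \Rhat$ meets every dual orbit exactly once.
\end{enumerate}
\end{thm}

\begin{proof}
Under right multiplication, $gl(n,\RR)$ is a sum of $n$ copies of $\Rhat$, and
the orbit of $\mathbf{1}$ is $H$. So (a) follows from Proposition
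\ref{prop:section}(a). Part (b) is Proposition \ref{prop:section}(b), applied to
$H$ and to its transpose.

For (c), fix a compact neighborhood $K$ of $\mathbf{1}$ in $H$, and consider the
closed sets
\[
 F_m = \bigcap_{h \in H} \{ \omega \in \Rhat : |\omega h-\omega| \ge 1/m
 \ \mbox{ or }\ \omega h \in \omega K \}~, \qquad m \ge 1~.
\]
Every $\omega$ lies in some $F_m$. Indeed, if $\sigma$ is a continuous section
of $\omega H$, then so is $\sigma(\omega)^{-1}\sigma$, and the latter takes
values in $K$ near $\omega$. We can therefore cover $\Rhat$ by compact sets
$D_1,D_2,\ldots$, each of which is a subset of some $F_m$ of diameter less than
$1/m$.

For $\omega \in D_j$, the set $\omega H \cap D_j = \omega K \cap D_j$ is
compact, so it has a least element in the lexicographic order $\prec$. Let
$C_j \subset D_j$ consist of these least elements. Then $D_j \setminus C_j$ is
the projection of the $\sigma$-compact set
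\[
 \{ (\omega,h) \in D_j \times H : \omega h \in D_j,\ \omega h \prec \omega \}~,
\]
so $C_j$ is Borel. The sets $D_iH$ are $\sigma$-compact as well. Hence
$C = \bigcup_j \bigl( C_j \setminus \bigcup_{i<j} D_iH \bigr)$ is Borel. It
contains exactly one point of each orbit, namely the least one in the first
$D_j$ that the orbit meets.
\end{proof}

Finally, we obtain \cite[Corollary 31]{BCFM}, together with its converse.

\begin{cor} \label{cor:exp}
A group $H$ as in Theorem \ref{thm:exp} is admissible if and only if
$|\det| \not\equiv \Delta_H$ on $H$ and $H$ acts locally freely on some dual
orbit.
\end{cor}

\begin{proof}
The action on $\omega H$ is locally free iff $\stab_H(\omega)$ is discrete, that
is, iff $X \mapsto \omega X$ is injective on $\hh$. If this holds for one
$\omega$, then it holds for almost every $\omega$, as before. At such a point
the stabilizer is trivial by Theorem \ref{thm:exp}(b), so the section of
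Proposition \ref{prop:section} is a continuous inverse of $h \mapsto \omega h$.
Hence $\stab_H^\varepsilon(\omega)$ is compact for small $\varepsilon$, and
sufficiency follows from Lemma \ref{lem:adm}(b).

Necessity is proved as in Theorem \ref{thm:main}. The only property of the
spectrum needed there is that an eigenvalue of $X \in \hh$ with real part zero
is zero, and this is true of the numbers $(1+i\alpha)\tau(X)$.
\end{proof}

\end{document}
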